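\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\title{Casimir interaction of finite width mirrors\\ beyond linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Casimir pressure between two flat, finite-width mirrors
made of interacting charges, without assuming a linear, local, isotropic or
reciprocal response. The pressure is the sum of two scalar,
one-dimensional contributions, whose exact spectral measures obey sum rules
imposed by causality. These yield material-independent bounds. If no
excitation has a phase velocity below $v$ along the mirrors, the attraction
across a gap $a$ is at most $[\pi^2/240+C_+(1-v^2)/v]/a^4$, with an
explicit constant $C_+$. This is optimal at $v=1$, and asymptotically so as
$v\to0$. For mirrors which are Lorentz invariant along their planes we
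obtain an exact Lifshitz formula, and show that, at any coupling, the
pressure lies between Casimir's attraction and Boyer's repulsion.
\end{abstract}

%====================================================================
\section{Introduction}\label{sec:intro}
The Casimir force~\cite{Casimir} between real mirrors depends on how their
charges respond to the electromagnetic (EM) field, and most calculations
since Lifshitz's~\cite{Lifshitz} take that response to be linear. Fosco and
Remaggi~\cite{FR} described two flat mirrors of finite width by their
vacuum polarization tensors, and used the Ward identity to split the
problem into two scalar ones. For a response local in the normal
coordinate, they obtained a Lifshitz formula. Their derivation needs a
quadratic action, isotropy and parity in the planes, and a mixed component
$\widetilde\Pi_{\alpha3}$ proportional to $k_\alpha$ ($\alpha=0,1,2$). The
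last condition leaves out an ordinary dielectric slab, which has
$\widetilde\Pi_{03}\neq0$ but $\widetilde\Pi_{13}=\widetilde\Pi_{23}=0$.

Within linear response, scattering theory covers more general mirrors. For
passive flat ones, it confines the pressure between Casimir's attraction
and Boyer's repulsion~\cite{Boyer,passive,RBB}; see~\cite{Grushin} for
recent material-dependent bounds. Nonlinear mirrors have been treated
perturbatively~\cite{nonlinear,FO}, and Fosco and Oxman~\cite{FO} pointed
out that the usual Lifshitz formula is lost, since reflection coefficients
no longer characterize them. Among the non-perturbative results, reflection
positivity fixes the sign of the force between conjugate
bodies~\cite{Bachas,DKPW}, and quantum energy inequalities give a priori
bounds, generally not sharp, on energy densities~\cite{FP}. Whether the
attraction between interacting conformal boundaries has a universal bound
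was asked in~\cite{DKPW}. A bound involving boundary data has been
conjectured from holography (see~\cite{HM}).

In this letter we dispense with linear response. We extend the reduction
of~\cite{FR} to interacting mirrors, and use it to bound the force from
both sides, at any coupling. We set $\hbar=c=1$, write
${\mathbf x}=(x_1,x_2)$ and $z=x_3$, and place the empty gap at $|z|<a/2$.
As in~\cite{DLP}, our observable is the momentum flux through the gap,
\begin{equation}\label{eq:defP}
P=\langle T_{33}\rangle-\langle T_{33}\rangle_0\;,\qquad
T_{33}=\tfrac12\big({\mathbf E}_\parallel^2+{\mathbf B}_\parallel^2
-E_3^2-B_3^2\big)\;,
\end{equation}
where the subscript $0$ denotes the free vacuum, and $P<0$ means
attraction. The interaction energy per unit area is
${\mathcal E}(a)=\int_a^\infty P(a')\,da'$.

Section~\ref{sec:model} states our assumptions. In
section~\ref{sec:reduction} we carry out the reduction and derive the sum
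rules. The general bounds are obtained in section~\ref{sec:pressure}, and
the Lifshitz formula for relativistic mirrors in
section~\ref{sec:lifshitz}. We conclude in section~\ref{sec:conclusions}.

%====================================================================
\section{The model}\label{sec:model}
The mirrors may contain any charged matter with a conserved current. We do
not integrate that matter out, and work instead with the exact two-point
functions of ${\mathbf E}$ and ${\mathbf B}$ in the gap, so no gauge fixing
is needed. Static mean fields, whose stress is classical, are subtracted.
We assume the following.
\begin{itemize}
\item[(A1)] The system is in a ground state, invariant under translations
in $t$ and ${\mathbf x}$. The Fourier transform of the two-point functions
in these variables is a positive matrix of polynomially bounded measures.
It is carried by $\omega>0$, and has a density with respect to the parallel
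momentum ${\mathbf k}$. This excludes frozen random fields, such as patch
potentials.
\item[(A2)] In the gap, the fields obey the source-free Maxwell equations
and have the canonical equal-time commutators.
\item[(A3)] No signal crosses the gap faster than light: the expectation
value of the commutator of two fields at $(t,{\mathbf x},z)$ and
$(0,{\mathbf 0},z')$ vanishes for $|t|<|z-z'|$.
\end{itemize}
Condition (A3) is weaker than microcausality, since it allows any
nonlocality along the mirrors. The stable and causal models of~\cite{FR}
are included.

We work at a fixed ${\mathbf k}\neq0$; all statements hold for almost every
${\mathbf k}$. Let $k=|{\mathbf k}|$, and take the $x_1$ axis along
${\mathbf k}$. For components proportional to
$e^{-i\omega t+i{\mathbf k}\cdot{\mathbf x}}$, Maxwell's equations express
the field through two scalars, as in Whittaker's
representation~\cite{Whittaker}:
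\begin{equation}\label{eq:fields}
\begin{aligned}
E_3&=k\,\phi_E\;, & E_1&=i\,\partial_z\phi_E\;, & B_2&=-\omega\,\phi_E\;,\\
B_3&=k\,\phi_B\;, & B_1&=i\,\partial_z\phi_B\;, & E_2&=\omega\,\phi_B\;.
\end{aligned}
\end{equation}
Each $\phi_\sigma$ ($\sigma=E,B$) is canonically normalized, and satisfies
\begin{equation}
(\partial_z^2+\lambda)\,\phi_\sigma=0\;,\qquad
\lambda\equiv m^2=\omega^2-k^2\;.
\end{equation}
Propagating waves have $\lambda>0$, and evanescent ones have
$-k^2<\lambda<0$. A basis of solutions, real and entire in $\lambda$, is
\begin{equation}
u_+(z;\lambda)=\cos mz\;,\qquad u_-(z;\lambda)=\frac{\sin mz}{m}\;.
\end{equation}
The exact two-point function of $\phi_\sigma$ therefore has the form
\begin{equation}\label{eq:W}
W_\sigma(t,{\mathbf k};z,z')=\int\frac{e^{-i\omega t}}{2\omega}
\sum_{i,j=\pm}u_i(z;\lambda)\,u_j(z';\lambda)\,
d\mu^\sigma_{ij}(\lambda;{\mathbf k})\;,
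\end{equation}
where $\mu^\sigma_{ij}$ is a positive matrix of measures, and
$d\mu^\sigma_{ij}/\omega$ is locally finite. We denote by $\mu^\sigma_\pm$
the diagonal entries, averaged over ${\mathbf k}$ and $-{\mathbf k}$. In
free space,
\begin{equation}
d\mu^0_+=\frac{dm}{\pi}\;,\qquad d\mu^0_-=\frac{m^2\,dm}{\pi}
\qquad (m>0)\;.
\end{equation}

%====================================================================
\section{Reduction to one-dimensional systems}\label{sec:reduction}
By (\ref{eq:fields}), the contribution of a given $(\omega,{\mathbf k})$ to
$T_{33}$ is
$\frac12\sum_\sigma(|\partial_z\phi_\sigma|^2+\lambda|\phi_\sigma|^2)$.
This is independent of $z$. It also contains no term mixing $\phi_E$ with
$\phi_B$, although the mirrors may correlate these fields. Evaluating it at
$z=0$, and splitting the points in Euclidean time, we find
\begin{equation}\label{eq:Psplit}
P=\sum_{\sigma=E,B}\int\frac{d^2k}{(2\pi)^2}\;\lim_{\tau\to0^+}
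\int\frac{e^{-\omega\tau}}{4\omega}\,d(\nu_\sigma-\nu^0)\;,
\end{equation}
with
\begin{equation}\label{eq:nu}
d\nu_\sigma=\lambda\,d\mu^\sigma_++d\mu^\sigma_-\;,\qquad
d\nu^0=\frac{2m^2\,dm}{\pi}\;.
\end{equation}
The two scalars can now be studied separately, and we drop the label
$\sigma$ when it is not needed.

The commutator is $W(t,{\mathbf k};z,z')-W(-t,-{\mathbf k};z',z)$. We
average it over ${\mathbf k}\to-{\mathbf k}$ and over $(z,z')\to(-z,-z')$.
Both operations preserve (A2) and (A3), so this requires no symmetry of the
mirrors. The off-diagonal terms cancel, and the average is $-i\Delta$, with
\begin{equation}
\Delta(t;z,z')=\sum_\pm\int\frac{\sin\omega t}{\omega}\,
u_\pm(z)\,u_\pm(z')\,d\mu_\pm\;.
\end{equation}
Our assumptions state that, in the gap,
\begin{equation}\label{eq:comm}
\partial_t\Delta(0;z,z')=\delta(z-z')\;,\qquad
\Delta(t;z,z')=0\quad\text{for }|t|<|z-z'|\;.
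\end{equation}
The free commutator $\Delta^0$ satisfies the same conditions.

The first condition implies
\begin{equation}\label{eq:bessel}
\sum_\pm\int\Big(\int_{-a/2}^{a/2}\varphi\,u_\pm\,dz\Big)^2d\mu_\pm
\;\le\;\int_{-a/2}^{a/2}\varphi^2\,dz\;.
\end{equation}
This is an equality for real test functions $\varphi$, and the inequality
extends to square integrable ones by Fatou's lemma. Take $\varphi=1$ or
$\varphi={\rm sgn}\,z$ on $|z|<l$, and zero elsewhere. The inner integrals
are $2\sin(ml)/m$ and $2(1-\cos ml)/m^2$, respectively. Averaging over
$0<l<a/2$, we get
\begin{equation}\label{eq:growth}
\int\frac{d\mu_+}{1+|\lambda|}<\infty\;,\qquad
\int\frac{d\mu_-}{1+\lambda^2}<\infty\;,\qquad
\int\frac{|d\nu|}{1+\lambda^2}<\infty\;.
\end{equation}

To use the second condition, we remove the dependence on $k$ with the
identity~\cite{GR}
\begin{equation}
\frac{\sin\omega t}{\omega}=\int_0^t
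J_0\big(k\sqrt{t^2-s^2}\big)\,\cos ms\;ds\;,
\end{equation}
which holds for imaginary $m$ by analyticity. It gives
$\Delta-\Delta^0=\int_0^tJ_0(k\sqrt{t^2-s^2})\,D\,ds$, where
\begin{equation}
D(s;z,z')=\sum_\pm\int\cos(ms)\,u_\pm(z)\,u_\pm(z')\,
d(\mu_\pm-\mu^0_\pm)\;.
\end{equation}
Once smeared in $z$ and $z'$, $D$ is smooth and even in $s$. A derivative
with respect to $t$ turns the relation into a Volterra equation of the
second kind, whose solution is unique. Hence (\ref{eq:comm}) implies that
$D=0$ at $s=0$, and also for $|s|<|z-z'|$.

Let $z_\pm=z\pm z'$, so that the gap corresponds to $|z_+|+|z_-|<a$, and
introduce the even distributions
\begin{equation}
U_\pm(s)=\int\cos(ms)\,d(\mu_\pm-\mu^0_\pm)\;.
\end{equation}
The parts of $D(0;z,z')$ which are even and odd in $z$ vanish separately.
The even part, and $\partial_z\partial_{z'}$ of the odd part, give
$U_\pm(z_-)+U_\pm(z_+)=0$. Since $z_+$ and $z_-$ are independent variables,
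each $U_\pm$ is a constant on $(-a,a)$, and that constant is zero:
\begin{equation}\label{eq:rule1}
U_\pm(s)=0\qquad\text{for }|s|<a\;.
\end{equation}
Next, with $N=U_--U_+''$ and $M=U_-+U_+''$, the addition formulas give
\begin{equation}
4\,\partial_z\partial_{z'}D=N(s+z_-)+N(s-z_-)+M(s+z_+)+M(s-z_+)\;.
\end{equation}
In the region $0<s<z_-$, $z_-+|z_+|<a$, the left-hand side vanishes. The
last three terms vanish too, by (\ref{eq:rule1}), because their arguments
lie in $(-a,a)$. The argument $s+z_-$ of the remaining term covers the
whole interval $(0,2a)$. Together with (\ref{eq:rule1}), this proves
\begin{equation}\label{eq:rule2}
N(s)=\int\cos(ms)\,d(\nu-\nu^0)=0\qquad\text{for }|s|<2a\;.
\end{equation}
Thus the measure which determines the force agrees with the free one up to
the duration of a round trip. This is the sum rule we shall exploit.

To turn it into a formula for $P$, we introduce a Euclidean frequency
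$\xi>0$ and $\kappa=\sqrt{\xi^2+k^2}$, so that
$\lambda+\kappa^2=\xi^2+\omega^2$. We define
\begin{equation}
j_+(\lambda)=\frac{\sin ma}{m}\;,\qquad
j_-(\lambda)=\frac{\sin ma-ma\cos ma}{m^3}\;,
\end{equation}
\begin{equation}\label{eq:R}
R_+(\lambda)=\frac{j_+(\lambda)^2}{j_+(-\kappa^2)^2}\;,\qquad
R_-(\lambda)=-\frac{\lambda\,j_-(\lambda)^2}{\kappa^2\,j_-(-\kappa^2)^2}\;.
\end{equation}
Both $R_\pm$ are entire, and equal to $1$ at $\lambda=-\kappa^2$. Weights
of this kind are familiar from the Chebyshev--Markov and Beurling--Selberg
extremal problems~\cite{extremal}, from which we borrow the idea.

Let $R^b_\pm$ be the same functions with $a$ replaced by $b\in[a/2,a)$. Let
$\chi_\epsilon(\lambda)=\int\eta(s)\cos(\epsilon ms)\,ds$, where $\eta$ is
an even test function on $(-1,1)$ with unit integral. The function
$\chi_\epsilon\,(1-R^b_\pm)/(\lambda+\kappa^2)$ is even and entire in $m$,
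rapidly decreasing on the real axis, and of exponential type at most
$2b+\epsilon$. If $2b+\epsilon<2a$, the Paley--Wiener theorem makes it the
cosine transform of a test function on $(-2a,2a)$. Then (\ref{eq:rule2})
gives
\begin{equation}\label{eq:swap}
\int\frac{\chi_\epsilon\,d(\nu-\nu^0)}{\xi^2+\omega^2}
=\int\frac{\chi_\epsilon\,R^b_\pm\,d(\nu-\nu^0)}{\xi^2+\omega^2}\;.
\end{equation}
We multiply by $\cos(\xi\tau)/2\pi$ and integrate over $\xi>0$. The
left-hand side becomes
$\int\chi_\epsilon\,e^{-\omega\tau}d(\nu-\nu^0)/4\omega$. On the right, for
$\lambda\ge-k^2$,
\begin{equation}
|\chi_\epsilon R^b_\pm|\le\frac{K\,e^{-\xi a/2}}{1+|\lambda|}\;,\qquad
\int_0^\infty\frac{e^{-\xi a/2}\,d\xi}{\xi^2+\omega^2}
\le\frac{K}{\omega(1+\omega)}\;,
\end{equation}
with $K$ depending only on $k$, $a$ and $\eta$. By (\ref{eq:growth}) and
the local finiteness of $|d\nu|/\omega$, dominated convergence applies. We
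let $\epsilon\to0$, $b\to a$ and $\tau\to0$, in that order, and obtain
\begin{equation}\label{eq:exact}
P=\sum_{\sigma=E,B}\int\frac{d^2k}{(2\pi)^2}\int_0^\infty\frac{d\xi}{2\pi}\,
\Psi_\sigma\;,\qquad
\Psi_\sigma=\int\frac{R_\pm\,d(\nu_\sigma-\nu^0)}{\xi^2+\omega^2}\;.
\end{equation}
Either sign may be used, since in both cases $\Psi_\sigma$ is the limit of
the left-hand side of (\ref{eq:swap}). This completes the reduction, for
any mirrors satisfying (A1)--(A3).

Let us check that it contains the result of~\cite{FR}. By
(\ref{eq:rule1}), $\int\chi_\epsilon\,d(\mu_+-\mu^0_+)=0$ for small
$\epsilon$. The left-hand side of (\ref{eq:swap}) therefore tends to
$(\partial_z\partial_{z'}-\kappa^2)(G-G^0)$ at $z=z'=0$, where $G$ is the
Euclidean propagator of $\phi$, averaged as above. For linear mirrors which
do not mix the two scalars, with reflection amplitudes $r_L$ and $r_R$,
\begin{equation}
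G=\frac{\big(e^{\kappa z_<}+r_Le^{-\kappa(a+z_<)}\big)
\big(e^{-\kappa z_>}+r_Re^{-\kappa(a-z_>)}\big)}
{2\kappa\,(1-r_Lr_Re^{-2\kappa a})}\;,
\end{equation}
where $z_<$ and $z_>$ are the smaller and the larger of $z,z'$. Hence
\begin{equation}\label{eq:linear}
\Psi=-\frac{2\kappa\,r_Lr_R}{e^{2\kappa a}-r_Lr_R}\;.
\end{equation}
This is the Lifshitz formula for each scalar, whether or not the response
is local in $z$.

%====================================================================
\section{Casimir pressure}\label{sec:pressure}
The advantage of (\ref{eq:exact}) is that its terms have definite signs.
The free-space terms, evaluated by residues, are
\begin{equation}\label{eq:free}
\int\frac{R_+\,d\nu^0}{\lambda+\kappa^2}=\frac{2\kappa}{e^{2\kappa a}-1}\;,
\qquad
\int\frac{R_-\,d\nu^0}{\lambda+\kappa^2}
=-\frac{\kappa\,(1+\kappa a)\,e^{-\kappa a}}
{\kappa a\cosh\kappa a-\sinh\kappa a}\;.
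\end{equation}
For a function of $\kappa$ alone, the sum and integrals in (\ref{eq:exact})
amount to $(2\pi^2)^{-1}\int_0^\infty\kappa^2d\kappa$. Applied to
(\ref{eq:free}), they give $\pi^2/240a^4$ and $-c_0/a^4$, where
\begin{equation}
c_0=\frac{1}{2\pi^2}\int_0^\infty
\frac{x^3(1+x)\,e^{-x}}{x\cosh x-\sinh x}\,dx\;.
\end{equation}

By (\ref{eq:nu}) and (\ref{eq:R}), the only negative term in $R_+\,d\nu$ is
$\lambda R_+\,d\mu_+$ at $\lambda<0$. The only positive term in $R_-\,d\nu$
is $R_-\,d\mu_-$, also at $\lambda<0$. Only evanescent waves can therefore
take $a^4P$ out of the interval $[-\pi^2/240,\,c_0]$. For instance, since
$R_+\le1$ and $|\lambda|\le k^2$ for those waves,
\begin{equation}\label{eq:ev}
-P\le\frac{\pi^2}{240a^4}
+\frac12\,\big\langle E_3^2+B_3^2\big\rangle_{\omega<k}\;,
\end{equation}
where the last term is the evanescent part of the fluctuations at $z=0$.

The evanescent weight is itself limited by (\ref{eq:bessel}). Let
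$\lambda=-\beta^2$, with $0<\beta\le k$, and define
\begin{equation}
I_\pm(\beta)=\int_{-a/2}^{a/2}u_\pm(z;-\beta^2)\,u_\pm(z;-k^2)\,dz\;.
\end{equation}
In particular,
\begin{equation}
I_+(k)=\frac{\sinh ka+ka}{2k}\;,\qquad
I_-(k)=\frac{\sinh ka-ka}{2k^3}\;.
\end{equation}
The choice $\varphi=u_\pm(z;-k^2)$ in (\ref{eq:bessel}) gives
$\int_{\lambda<0}I_\pm(\beta)^2\,d\mu_\pm\le I_\pm(k)$.

For $0<z\le a/2$, both $j_\pm(-\beta^2)$ and $u_\pm(z;-\beta^2)$ are power
series in $\beta^2$ with positive coefficients. The ratio of their $n$th
coefficients is proportional to $(a/z)^{2n}/(2n+1)$ for the upper sign, and
to $(a/z)^{2n}/(2n+3)$ for the lower one. Both ratios increase with $n$,
because $a/z\ge2$. It follows that $j_\pm(-\beta^2)/u_\pm(z;-\beta^2)$
increases with $\beta$, and therefore
$I_\pm(\beta)/I_\pm(k)\ge j_\pm(-\beta^2)/j_\pm(-k^2)$. We conclude that
\begin{equation}\label{eq:weight}
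\int_{\lambda<0}\frac{j_\pm(\lambda)^2}{j_\pm(-k^2)^2}\,d\mu_\pm
\le\frac{1}{I_\pm(k)}\;.
\end{equation}

Suppose now that the spectrum has a threshold. Namely, the measures vanish
for $\omega<\omega_0({\mathbf k})$, where
$0<\omega_0({\mathbf k})=\omega_0(-{\mathbf k})\le k$. Then
$\beta^2\le\gamma^2\equiv k^2-\omega_0^2$. Since $\kappa\ge k$ and
$j_\pm(-\kappa^2)$ increases with $\kappa$, (\ref{eq:weight}) gives
\begin{equation}
\int_{\lambda<0}|\lambda|\,R_+\,d\mu_+\le\frac{2k\gamma^2}{\sinh ka+ka}\;,
\qquad
\int_{\lambda<0}R_-\,d\mu_-\le\frac{2k\gamma^2}{\sinh ka-ka}\;.
\end{equation}
Inserting these estimates and (\ref{eq:free}) into (\ref{eq:exact}), we get
\begin{align}
\Psi&\ge-\frac{2\kappa}{e^{2\kappa a}-1}
-\frac{2k\gamma^2}{(\xi^2+\omega_0^2)(\sinh ka+ka)}\;,\label{eq:lower}\\
\Psi&\le\frac{\kappa\,(1+\kappa a)\,e^{-\kappa a}}
{\kappa a\cosh\kappa a-\sinh\kappa a}
+\frac{2k\gamma^2}{(\xi^2+\omega_0^2)(\sinh ka-ka)}\;.\label{eq:upper}
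\end{align}
Finally, we integrate, using
$\int_0^\infty(d\xi/2\pi)/(\xi^2+\omega_0^2)=1/4\omega_0$:
\begin{equation}\label{eq:main}
-\frac{\pi^2}{240a^4}-X_+\;\le\;P\;\le\;\frac{c_0}{a^4}+X_-\;,
\end{equation}
\begin{equation}
X_\pm=\int\frac{d^2k}{(2\pi)^2}\,
\frac{k\,(k^2-\omega_0^2)}{\omega_0\,(\sinh ka\pm ka)}\;.
\end{equation}
These inequalities are our first main result. Under (A1)--(A3), the
pressure is bounded by the spectral threshold alone, whatever the
interactions inside the mirrors.

When $X_-<\infty$, (\ref{eq:lower}) and (\ref{eq:upper}) give an integrable
majorant for $|\Psi|$, so the limit in (\ref{eq:Psplit}) may equally be
taken after integrating over ${\mathbf k}$. The bounds also apply to an
arbitrarily wide empty slab behind a mirror, if the same assumptions hold
there. Both tend to zero with increasing width, so the outer faces carry no
stress and $P$ is the net force per unit area.

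If all excitations obey $\omega\ge vk$, with $0<v\le1$, we may take
$\omega_0=vk$. Then
\begin{equation}\label{eq:mainv}
-\frac{\pi^2}{240}-\frac{1-v^2}{v}\,C_+\;\le\;a^4P\;\le\;
c_0+\frac{1-v^2}{v}\,C_-\;,
\end{equation}
\begin{equation}
C_\pm=\frac{1}{2\pi}\int_0^\infty\frac{x^3\,dx}{\sinh x\pm x}\;.
\end{equation}
A threshold $\omega_0=\min(vk,\omega_g)$, which allows for flat bands above
an energy gap $\omega_g$, also gives finite bounds.

Let us examine how sharp (\ref{eq:mainv}) is. Take for $\phi_E$ and
$\phi_B$ two independent canonical fields, and define the EM field by
(\ref{eq:fields}). At each mirror impose $\partial_n\phi=h(k)\,\phi$, with
$n$ pointing out of the gap. These are two separate, gauge invariant,
linear mirrors, with $r=(\kappa+h)/(\kappa-h)$. They satisfy (A1)--(A3) as
long as the lowest frequency is positive.

At $v=1$, the lower bound is attained by perfect conductors. The upper one
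is attained with a Dirichlet condition on the left and $h=1/a$ on the
right. Indeed, the lowest mode is then $z+a/2$, with $\lambda=0$, and
(\ref{eq:linear}) reproduces the first term of (\ref{eq:upper}).

For small $v$, take $h=\gamma\tanh(\gamma a/2)$ on both mirrors, with
$\gamma=k\sqrt{1-v^2}$. The lowest mode is $\cosh\gamma z$, with
$\omega=vk$. The product $r^2e^{-2\kappa a}$ equals $1$ at $\kappa=\gamma$
and decreases for larger $\kappa$. Hence (\ref{eq:linear}) gives $-\Psi>0$,
with
\begin{equation}
-\Psi\simeq\frac{2\gamma^3}{(\kappa^2-\gamma^2)(\sinh\gamma a+\gamma a)}
\qquad(\kappa\to\gamma)\;.
\end{equation}
Put $\xi=vky$, so that $\kappa^2-\gamma^2=v^2k^2(1+y^2)$. At fixed $k$ and
$y$,
\begin{equation}
\lim_{v\to0}\,(-v^2k\,\Psi)=\frac{2k^2}{(1+y^2)(\sinh ka+ka)}\;.
\end{equation}
Fatou's lemma then gives $\liminf_{v\to0}(-v\,a^4P)\ge C_+$. Together with
(\ref{eq:mainv}), this shows that $-v\,a^4P\to C_+$. The constant $C_+$ is
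therefore optimal. The example also shows that (A1)--(A3), without a
threshold, admit no material-independent bound.

%====================================================================
\section{Lifshitz formula and Casimir energy}\label{sec:lifshitz}
We now assume, besides (A1)--(A3), that the ground state is invariant under
the $2+1$ dimensional Lorentz group of the planes. This is the setting of
relativistic matter confined to the mirrors~\cite{FLM}, and of the
interacting boundary conditions of Maxwell theory~\cite{DPLN}. Parity is
not assumed. There is no evanescent weight, since a boost would take it to
negative frequencies. Thus (\ref{eq:mainv}) holds with $v=1$, but more can
be said.

At $z=0$ the field strength forms two $2+1$ dimensional vectors,
\begin{equation}
e^\alpha=(E_3,-B_2,B_1)\;,\qquad \tilde e^\alpha=(B_3,E_2,-E_1)\;,
\end{equation}
both conserved by Maxwell's equations. The symmetric part of the two-point
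function of each has a K\"all\'en--Lehmann representation. Its tensor
structure is $p^\alpha p^\beta-p^2g^{\alpha\beta}$, with $p=(\omega,k,0)$
and $g={\rm diag}(1,-1,-1)$. Its weight is a positive measure on
$\lambda\ge0$, independent of ${\mathbf k}$. The $00$ and $22$ entries of
that tensor are $k^2$ and $\lambda$. Comparing with (\ref{eq:fields}), we
see that the two weights are $\mu^E_+$ and $\mu^B_+$, and that
\begin{equation}
d\mu^B_-=\lambda\,d\mu^E_+\;,\qquad d\mu^E_-=\lambda\,d\mu^B_+\;.
\end{equation}
The two scalar problems therefore give the same contribution:
\begin{equation}
d\nu_E=d\nu_B=\lambda\,d\varrho\;,\qquad
\varrho=\mu^E_++\mu^B_+\;,\qquad d\varrho^0=\frac{2\,dm}{\pi}\;.
\end{equation}

By (\ref{eq:growth}), the function
\begin{equation}\label{eq:Phi}
\Phi(\kappa)=\kappa\int\frac{d\varrho}{m^2+\kappa^2}
=\frac12\int\Big(\frac{1}{\kappa+im}+\frac{1}{\kappa-im}\Big)\,d\varrho
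\end{equation}
is analytic for ${\rm Re}\,\kappa>0$, where it has a positive real part. In
free space $\Phi=1$. On the left-hand side of (\ref{eq:swap}), write
$\lambda/(\lambda+\kappa^2)=1-\kappa^2/(\lambda+\kappa^2)$. The first term
integrates to zero by (\ref{eq:rule1}), leaving
\begin{equation}\label{eq:PsiPhi}
\Psi=\kappa\,\big[1-\Phi(\kappa)\big]\;.
\end{equation}
From (\ref{eq:lower}) and (\ref{eq:upper}) with $\gamma=0$, it follows that
$\Phi-1=O(e^{-2\kappa a})$ for large real $\kappa$.

We define the round-trip amplitude
\begin{equation}\label{eq:S}
S(\kappa)=e^{2\kappa a}\,\frac{\Phi(\kappa)-1}{\Phi(\kappa)+1}\;,
\end{equation}
a parametrization like that of Krein's continuation
problem~\cite{Krein}. Since ${\rm Re}\,\Phi>0$, we have
$|S|\le e^{2a\,{\rm Re}\,\kappa}$. Moreover, $S$ is bounded on the positive
real axis. Fix $\epsilon>0$, and consider the two quadrants into which that
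axis divides ${\rm Re}\,\kappa>\epsilon$. In each of them $S$ is of
exponential type and bounded on the boundary, so it is bounded by the
Phragm\'en--Lindel\"of theorem. The maximum principle for bounded functions
in a half-plane now gives $|S|\le e^{2a\epsilon}$. Letting $\epsilon\to0$,
we find $|S|\le1$ for ${\rm Re}\,\kappa>0$.

Solving (\ref{eq:S}) for $\Phi$, and inserting (\ref{eq:PsiPhi}) into
(\ref{eq:exact}), we arrive at
\begin{equation}\label{eq:lifshitz}
P=-\frac{1}{\pi^2}\int_0^\infty
\frac{\kappa^3\,S(\kappa)}{e^{2\kappa a}-S(\kappa)}\,d\kappa\;,
\qquad -1\le S(\kappa)\le1\;.
\end{equation}
This is our second main result: the Lifshitz formula for the force holds
exactly for interacting relativistic mirrors, and its amplitude is
analytic and passive. There is no conflict with~\cite{FO}, since $S$ may
depend on $a$, and need not factorize into one amplitude for each mirror.

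The integrand increases with $S$, so
\begin{equation}\label{eq:window}
-\frac{\pi^2}{240a^4}\;\le\;P\;\le\;\frac78\,\frac{\pi^2}{240a^4}\;.
\end{equation}
Equality requires $S\equiv1$ or $S\equiv-1$, that is, $\Phi=\coth\kappa a$
or $\Phi=\tanh\kappa a$. By (\ref{eq:Phi}), $\varrho$ is then concentrated
on the masses $n\pi/a$, or on $(n+\frac12)\pi/a$. Any continuous part in
$\varrho$ makes both inequalities strict. The endpoints are realized by the
mirrors of Casimir and Boyer, and all intermediate values by perfect
electromagnetic conductors~\cite{RBB}. Hence (\ref{eq:window}) is exactly
the set of possible pressures.

If the assumptions hold at every separation, integration gives
\begin{equation}\label{eq:energy}
-\frac{\pi^2}{720a^3}\;\le\;{\mathcal E}\;\le\;\frac{7\pi^2}{5760a^3}\;.
\end{equation}
In~\cite{DKPW} it was asked whether $-a^3{\mathcal E}$ can be bounded in
terms of the coefficient $f$ of the thermal free energy density, $-fT^4$.
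For the Maxwell field $f=\pi^2/45$. Under our assumptions,
(\ref{eq:energy}) answers the question for this theory, with the optimal
bound $f/16$.

%====================================================================
\section{Conclusions}\label{sec:conclusions}
The reduction of the Casimir interaction between flat mirrors to two scalar
problems does not depend on linear response, or on a particular solution of
the Ward identity. It follows from Maxwell's equations in the gap.
Positivity and causality then constrain each scalar enough to bound the
force at any coupling. Casimir's attraction can be exceeded only through
evanescent fluctuations, and by an amount limited by their threshold. For
relativistic mirrors, the force is given by a Lifshitz formula, and
interactions produce no pressure outside the range of ideal linear mirrors.

We have worked at zero temperature, with a gap free of charges. For mirrors
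which absorb at arbitrarily low frequency and fixed momentum, such as
normal metals, (\ref{eq:exact}) and (\ref{eq:ev}) remain valid, but
(\ref{eq:main}) does not apply. The lower bound in (\ref{eq:mainv}) is
optimal at $v=1$ and to leading order as $v\to0$, and the upper one is
optimal at $v=1$. We have not determined the best constants in the
remaining cases.

\end{document}
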